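\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\ii{\mathrm i}
\newcommand\gl{\lambda}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\hZ{\widehat Z}
\newcommand\cS{\mathcal S}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cR{\mathcal R}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\eqd{\overset{\mathrm d}{=}}
\newcommand\etta{\mathbf 1}

\begin{document}
\title{Limit laws and oscillations in large P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

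\begin{abstract}
Consider an irreducible P\'olya urn with bounded replacements, balanced or not, and a count governed by eigenvalues whose real part exceeds half of the largest eigenvalue. We determine when such a count has a limit law under some normalization. No subsequence is asymptotically normal, and two subsequential limits that agree up to location and scale are identical. For a pair of complex eigenvalues, a limit law therefore exists if and only if a certain martingale limit is rotation invariant.

It follows that the number of vertices with depth in a given class modulo $m$ has no limit law for any $m\ge7$ in a random recursive tree, or for any $m\ge9$ in a binary search tree. This was known for $m\le100$. We also prove a conjecture of Holmgren and Janson on protected nodes in $m$-ary search trees.

Rotation invariance can occur, however. We construct an urn with 14 colours and a large non-real eigenvalue that has a limit law when it starts with one particular ball, but not when it starts with any other.
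\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A generalized P\'olya urn behaves in two different ways, according to whether the second largest real part of its eigenvalues is below or above half of the largest eigenvalue. Below this threshold, the composition after $n$ draws is asymptotically normal, see \cite{AK,AN,J04}. Above it, in a \emph{large} urn, the fluctuations are larger than $\sqrt n$ and are described by limits of martingales. If the eigenvalue is not real, they also contain a factor that is periodic in $\log n$. This mechanism is behind the phase transitions in $m$-ary search trees \cite{CH,CP,FK04} and B-trees \cite{CGPT}, and behind the simple example of Janson \cite{J06}, where the vertices of a random tree are counted by their depth modulo $m$.

The phase transition is often summarized in three assertions: there is a normal limit below the threshold, there is none above it, and there is no limit law at all if the eigenvalue is large and not real. As far as we know, only the first has been published as a general theorem. The general result for large urns \cite[Theorem 3.24]{J04} gives convergence along subsequences. It does not say that the limits are non-normal, or that they differ in more than location and scale; cf.\ the introduction of \cite{J20}.

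These questions have been treated in examples, mainly by computing moments. Chern and Hwang \cite{CH} did so for the size of $m$-ary search trees. For depths modulo $m$, Janson \cite[Section 6]{J06} gave a test based on second and third moments that excludes a limit law under every normalization. He verified it by computer for $m\le100$, and left open both larger $m$ and the non-normality of a few exceptional subsequential limits. Moments, densities and supports of the limit variables in balanced urns are studied in \cite{Pou,CPS,CLP,Mailler}, and the next term in the expansion for cyclic urns in \cite{MN}.

We settle the second and third assertions for irreducible urns with bounded replacements, without assuming balance. The second is true. The third is false in general (Theorem~\ref{Tex}), and is replaced by a necessary and sufficient condition (Theorem~\ref{Tmain}). The main point is that different subsequential limits never have the same type, so no choice of normalization can hide an oscillation. For a balanced urn, a single linear condition on the initial state then excludes a limit law (Theorem~\ref{Tcrit}). This answers both questions left in \cite{J06}. It also yields a conjecture of Holmgren and Janson \cite{HJ} (Theorem~\ref{Tprot}).

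The proof uses large deviations instead of moments. Let $\gs>1/2$ be the relevant real part, with the largest eigenvalue scaled to 1. The Laplace transform of a limit variable at the point $N^\gs$ is determined by atypical behaviour during roughly $N$ draws. Such behaviour can be dilated, and this shows that the logarithm of the transform is homogeneous in $N$ up to an error $N^{1/2+o(1)}$. A change of location would add a term of order $N^\gs$, which is too large precisely because the urn is large. The tools are the classical method of types and Cram\'er's change of measure, see \cite[Chapter 2]{DZ}. For the elephant random walk, which is a balanced urn with two colours, sharper tail estimates were found by Gu\'erin, Laulin, Raschel and Simon \cite{GLRS}.

Section~\ref{Sresults} contains the definitions and results. The main theorem is proved in Sections~\ref{Smart}--\ref{Sosc}, the counterexample is given in Section~\ref{Sex}, and trees are treated in Section~\ref{Strees}.

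\section{Definitions and results}\label{Sresults}

We write $x\cdot y=\sum x_iy_i$, without conjugation, and $|x|=\sum_i x_i$ for a composition $x$. The vector $(1,\dots,1)$ is denoted by $\etta$, and inequalities between vectors hold coordinatewise. The letters $c$ and $C$ denote positive constants.

Two distributions have the same \emph{type} if one is the image of the other under a map $y\mapsto\alpha y+\beta$ with $\alpha>0$. A sequence $Y_n$ \emph{has a limit law} if $(Y_n-\beta_n)/\alpha_n$ has a non-degenerate limit in distribution for some constants $\alpha_n>0$ and $\beta_n$.

\subsection{Urns and statistics}
There are $q$ colours with activities $a_i>0$, and a finite set of \emph{moves}. A move $\nu$ has a colour $i(\nu)$, a probability $p_\nu>0$ and a vector $\xi_\nu\in\bbZ^q$. The probabilities of the moves of each colour sum to 1. Put $r_\nu=a_{i(\nu)}p_\nu$. In state $x\ne0$ the urn makes the move $\nu$ with probability $r_\nu x_{i(\nu)}/(a\cdot x)$, and its new state is $x+\xi_\nu$. Let $X_n$ be the state after $n$ moves, with $X_0\neq0$ non-random. The intensity matrix $A$ is defined by
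\[
Ax=\sum_\nu r_\nu x_{i(\nu)}\xi_\nu .
\]
We assume throughout:
\begin{enumerate}
\item[(U1)] Only the drawn ball may be removed: $\xi_{\nu,j}\ge0$ for $j\ne i(\nu)$, and $\xi_{\nu,i(\nu)}\ge-1$.
\item[(U2)] $A$ is irreducible, and its largest real eigenvalue is positive.
\end{enumerate}
We scale the activities so that this eigenvalue is 1. It is simple, and all other eigenvalues have real part less than 1. Let $v$ and $u_1$ be the positive right and left eigenvectors with $a\cdot v=u_1\cdot v=1$. The urn is \emph{balanced} if $a\cdot\xi_\nu=1$ for all $\nu$, and then $u_1=a$.

Let $\Omega$ be the event that the urn never becomes empty. It has positive probability, and probability 1 in the balanced case. All statements about the variables $Y_n$, $\hZ_\gl$ and $Q_\zeta$ below are conditional on $\Omega$, and $\E^*$ denotes the conditional expectation.

Let $\nu_1,\nu_2,\dots$ be the successive moves. A \emph{statistic} is a sum
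\[
Y_n=\sum_{k=1}^n\bigl(h(\nu_k)-\mu\bigr),\qquad \mu=\sum_\nu r_\nu v_{i(\nu)}h(\nu),
\]
where $h$ is any real function. Up to centering, this covers all linear functions of $X_n$, the number of draws of each colour, and additional colours with activity 0. Define the vector $\ell$ by $\ell\cdot x=\sum_\nu r_\nu x_{i(\nu)}(h(\nu)-\mu)$, and expand
\begin{equation}\label{ell}
\ell\cdot e^{tA}x=\sum_{\gl}\sum_{k\ge0} t^ke^{\gl t}\,\ell_{\gl,k}\cdot x .
\end{equation}
An eigenvalue $\gl$ is \emph{visible} if some $\ell_{\gl,k}\ne0$. The eigenvalue 1 is not visible, since $\ell\cdot v=0$. The statistic is \emph{large} if some visible eigenvalue has real part greater than $1/2$.

For a large statistic, let $\gs\in(1/2,1)$ be the largest real part of a visible eigenvalue. Let $d$ be the largest $k$ such that $\ell_{\gl,k}\neq0$ for some $\gl$ with $\Re\gl=\gs$, and put
\[
\cS=\{\gl:\Re\gl=\gs,\ \ell_{\gl,d}\ne0\},\qquad u_\gl=\ell_{\gl,d}/\gl\quad(\gl\in\cS).
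\]
Each $u_\gl$ is a left eigenvector of $A$. The limits $\hZ_\gl=\lim n^{-\gl}u_\gl\cdot X_n$ exist a.s., and
\begin{equation}\label{expansion}
\frac{Y_n}{n^\gs\log^dn}-\sum_{\gl\in\cS}n^{\ii\Im\gl}\hZ_\gl\to0\qquad\text{a.s.}
\end{equation}
This is essentially \cite[Theorem 3.24]{J04}; see Lemma~\ref{Llim} for the present version.

Put $R(t)=(e^{\ii t\Im\gl})_{\gl\in\cS}$, and let $\bbT$ be the closure of $\{R(t):t\in\mathbb R\}$. It is a compact connected group under coordinatewise multiplication. Every point of $\bbT$ is a limit point of $R(t)$, both as $t\to\infty$ and as $t\to-\infty$. By \eqref{expansion}, the subsequential limits in distribution of $Y_n/(n^\gs\log^dn)$ are exactly the real variables
\[
Q_\zeta=\sum_{\gl\in\cS}\zeta_\gl\hZ_\gl,\qquad\zeta\in\bbT .
\]

\subsection{Limit laws}

\begin{theorem}\label{Tmain}
Let $Y_n$ be a large statistic in an urn satisfying \textup{(U1)} and \textup{(U2)}.
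\begin{enumerate}
\item[(i)] Every $Q_\zeta$ is non-degenerate and non-normal. No subsequence of $Y_n$ has a non-degenerate normal limit, under any normalization.
\item[(ii)] If $Q_{\zeta'}\eqd\alpha Q_\zeta+\beta$ with $\zeta,\zeta'\in\bbT$ and $\alpha>0$, then $\alpha=1$ and $\beta=0$.
\item[(iii)] $Y_n$ has a limit law if and only if all $Q_\zeta$ have the same distribution. Otherwise its subsequential limits have a continuum of different types.
\end{enumerate}
\end{theorem}

If $\cS=\{\gs\}$, there is thus a non-normal limit law. The other cases can usually be decided by inspection.

\begin{theorem}\label{Tcrit}
Let $Y_n$ be a large statistic, and suppose that $\gl\in\cS$ is not real.
\begin{enumerate}
\item[(i)] If $\E^*\hZ_\gl\ne0$, then $Y_n$ has no limit law. This holds if the urn is balanced and $u_\gl\cdot X_0\ne0$. In general it holds if $|u_\gl\cdot X_0|$ exceeds a constant that does not depend on $X_0$.
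\item[(ii)] If $\cS=\{\gl,\bar\gl\}$, then $Y_n$ has a limit law if and only if the distribution of $\hZ_\gl$ is invariant under rotations about $0$.
\item[(iii)] If $\cS=\{\gl,\bar\gl\}$ and the urn is balanced, then there is a subspace $V\subset\mathbb R^q$ of codimension at least $2$ such that $Y_n$ has a limit law if and only if $X_0\in V$.
\end{enumerate}
\end{theorem}

One might expect that an urn with finitely many colours cannot produce a rotation invariant limit. This is not so.

\begin{theorem}\label{Tex}
There is a balanced urn with $14$ colours, satisfying \textup{(U1)} and \textup{(U2)}, whose eigenvalues with second largest real part are $\gl$ and $\bar\gl$ with
\[
\gl=1.568\,e^{\pi\ii/13}-1\approx0.522+0.375\,\ii,
\]
and which has a colour $*$ with the following property. If the urn starts with one ball of colour $*$, then $n^{-\Re\gl}(X_n-nv)$ converges in distribution to a non-normal limit. If it starts with one ball of any other colour, then no large statistic has a limit law.
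\end{theorem}

\begin{remark}
Thus the existence of a limit law is not determined by the eigenvalues, or even by the replacement rule. The replacements in our example are random. We do not know whether there is such an example with deterministic replacements. Nor do we know whether Theorem~\ref{Tmain} holds for unbounded replacements with finite variance.
\end{remark}

\subsection{Random trees}
A random recursive tree grows by attaching each new vertex to a uniformly chosen old one. A random binary search tree grows by placing each new vertex at a uniformly chosen free position.

\begin{theorem}\label{Tdepth}
Let $X^{(m)}_j(T_n)$ be the number of vertices of $T_n$ with depth congruent to $j$ modulo $m$. Suppose that $T_n$ is a random recursive tree and $m\ge7$, or a random binary search tree and $m\ge9$. Then $X_j^{(m)}(T_n)$ has no limit law, and no subsequence of it is asymptotically normal.
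\end{theorem}

For smaller $m$ these variables are asymptotically normal \cite{J06}.

In an $m$-ary search tree each node holds at most $m-1$ keys, and a full node has $m$ subtrees, which may be empty. In the random tree, each new key falls in a uniformly chosen gap among the old keys. A node is a \emph{leaf} if it has no non-empty subtree. It is \emph{protected} if it is neither a leaf nor the parent of a leaf. The number of protected nodes is asymptotically normal for $m\le26$ \cite{HJS}. Holmgren and Janson \cite[Section 5]{HJ} conjectured that for every $m\ge27$ it has the same non-normal behaviour as the total number of nodes.

\begin{theorem}\label{Tprot}
Let $m\ge27$, and let $\gs+\ii\tau$ be the non-real root of $\prod_{j=1}^{m-1}(\gl+j)=m!$ with largest real part and $\tau>0$. The number of protected nodes in a random $m$-ary search tree with $n$ keys is a.s.
\[
\mu n+2n^\gs\Re\bigl(n^{\ii\tau}\hZ\bigr)+o(n^\gs),
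\]
where $\mu$ is a constant and $\E\hZ\neq0$. It has no limit law, and no subsequence of it is asymptotically normal.
\end{theorem}

\section{Martingales}\label{Smart}

In Sections~\ref{Smart}--\ref{Sosc} we fix an urn and a large statistic. We write $\P_x$ and $\E_x$ for the unconditioned urn started at $x$. The constants in this section do not depend on $x$.

\begin{lemma}\label{Lgrow}
There is $c_0\in(0,1)$ such that, for all $x$ and $k$,
\[
\P_x\bigl(0<|X_k|\le c_0(|x|+k)\bigr)\le e^{-c_0(|x|+k)}.
\]
\end{lemma}

\begin{proof}
The increments of $u_1\cdot X_k$ are bounded. While the urn is non-empty, their conditional mean is $(u_1\cdot X_k)/(a\cdot X_k)\ge c$. Hence, for small $\kappa>0$, the process $\exp(-\kappa u_1\cdot X_k+\kappa ck/2)$, set to 0 when $X_k=0$, is a supermartingale. Apply Markov's inequality.
\end{proof}

Following Athreya and Karlin \cite{AK}, let each ball of colour $i(\nu)$ make the move $\nu$ at rate $r_\nu$. By (U1) this defines a branching process $\cX(t)$, whose jump chain is $X_n$. Put
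\[
W(t)=e^{-t}u_1\cdot\cX(t),\qquad Z_\gl(t)=e^{-\gl t}u_\gl\cdot\cX(t),\qquad
G_\gl(x)=\frac{u_\gl\cdot x}{(u_1\cdot x)^{\gl}},
\]
with $G_\gl(0)=0$.

\begin{lemma}\label{Llim}
The martingales $W(t)$ and $Z_\gl(t)$, $\gl\in\cS$, converge a.s.\ and in $L^2$ to limits $W$ and $Z_\gl$, and $\P(Z_\gl\ne0)>0$. A.s.\ on $\Omega$ we have $W>0$,
\begin{equation}\label{hz}
\hZ_\gl=Z_\gl W^{-\gl}=\lim_{n\to\infty}G_\gl(X_n),
\end{equation}
and \eqref{expansion}.
\end{lemma}

\begin{proof}
The process $e^{-tA}\cX(t)$ is a martingale, and $\E|\cX(t)|=O(e^t)$. Its projection on the generalized eigenspace of an eigenvalue $\gl$ has variance at most $C\int_0^t(1+s)^{2q}e^{(1-2\Re\gl)s}\,ds$. The projection therefore converges a.s.\ and in $L^2$ if $\Re\gl>1/2$. If $\Re\gl\le1/2$, Doob's inequality and the Borel--Cantelli lemma show that the projection of $\cX(t)$ is a.s.\ $O(e^{(1/2+\eps)t})$ for every $\eps>0$. By \eqref{ell}, a.s.
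\[
\cX(t)=We^tv+o(e^t),\qquad
\ell\cdot\cX(t)=t^d\sum_{\gl\in\cS}\gl e^{\gl t}Z_\gl+o(t^de^{\gs t}).
\]
Some $u_\gl\cdot\xi_\nu$ is non-zero, and every colour can appear. Thus $Z_\gl$ has positive variance.

Started from any single ball, $\E W>0$. By the branching property,
\begin{equation}\label{ext}
\P_x(W=0)\le e^{-c|x|}.
\end{equation}
Since $|X_n|\to\infty$ a.s.\ on $\Omega$ by Lemma~\ref{Lgrow}, it follows that $W>0$ a.s.\ on $\Omega$.

Let $\cY(t)$ be the value of the statistic at time $t$. It differs from $\int_0^t\ell\cdot\cX(s)\,ds$ by a martingale with variance $O(e^t)$. Hence $\cY(t)=t^d\sum_{\cS}e^{\gl t}Z_\gl+o(t^de^{\gs t})$ a.s. In the same way, the number of moves up to time $t$ is $We^t+o(e^t)$. On $\Omega$, the $n$th move thus occurs at time $\log(n/W)+o(1)$, and substitution gives \eqref{hz} and \eqref{expansion}.
\end{proof}

Let $U=(W,(Z_\gl)_{\gl\in\cS})$. Since $Z_{\bar\gl}=\overline{Z_\gl}$, we regard $U$ as a vector in a real Euclidean space. Under $\P_x$ it is a sum of $|x|$ independent vectors, one for each initial ball.

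\begin{lemma}\label{Lexp}
There is $\eta_0>0$ such that $\E_xe^{\eta\cdot U}<\infty$ for $|\eta|\le2\eta_0$.
\end{lemma}

\begin{proof}
The martingale $U(t)=(W(t),(Z_\gl(t))_\gl)$ has jumps $O(e^{-\gs t})$, which occur at rate at most $Ce^tW(t)$. For $|\eta|\le\eps\le1$, put
\[
\Xi(t)=\eta\cdot U(t)+\eps e^{-(2\gs-1)t}W(t).
\]
The drift of $e^{\Xi(t)}$ is at most $e^{\Xi(t)}W(t)e^{-(2\gs-1)t}\bigl(C\eps^2-(2\gs-1)\eps\bigr)$, which is non-positive for small $\eps$. Then $e^{\Xi(t)}$ is a supermartingale, and Fatou's lemma applies.
\end{proof}

\begin{lemma}\label{Lapriori}
Each $|\hZ_\gl|$ has a finite moment generating function on the whole line, and
\begin{equation}\label{mean}
\E_x[\hZ_\gl;\Omega]=G_\gl(x)+O(|x|^{-\gs}).
\end{equation}
If $N>0$ and $\delta=(N/|x|)^\gs$ is sufficiently small, then
\begin{equation}\label{apriori}
\E_x\Bigl[\exp\Bigl(2N^\gs\sum_{\gl\in\cS}|\hZ_\gl|\Bigr);\Omega\Bigr]\le Ce^{C\delta|x|}.
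\end{equation}
\end{lemma}

\begin{proof}
Let $n=|x|$. Call the time $k$ good if $|X_k|>c_0(n+k)$. On $\Omega$, let $T$ be the first time from which all times are good. By Lemma~\ref{Lgrow}, $\P_x(T=k+1,\Omega)\le e^{-c_0(n+k)}$.

The derivatives of $G_\gl$ of order $j\le2$ are $O(|y|^{1-\gs-j})$ in the positive orthant. Moreover, $\nabla G_\gl(y)\cdot Ay=0$, because $u_\gl$ and $u_1$ are eigenvectors. Hence, at a good time $k$,
\[
G_\gl(X_{k+1})-G_\gl(X_k)=D_k+O\bigl((n+k)^{-1-\gs}\bigr),
\]
where $D_k=O((n+k)^{-\gs})$ is a martingale difference. Put $D_k=0$ at other times, and let $M=\sum_kD_k$. Both $G_\gl(X_T)$ and $\sum_{k<T}D_k$ are $O((n+T)^{1-\gs})$. Thus \eqref{hz} gives, on $\Omega$,
\[
|\hZ_\gl-G_\gl(x)-M|\le Cn^{-\gs}+C(n+T)^{1-\gs}\etta_{\{T>0\}}.
\]
By Azuma's inequality, $\E_xe^{s|M|}\le C\exp(Cs^2n^{1-2\gs})$ for $s\ge0$. This and the tail bound for $T$ prove the first claim, and with \eqref{ext} they prove \eqref{mean}. Finally, $N^\gs(n+T)^{1-\gs}\le\delta(n+T)$ and $N^{2\gs}n^{1-2\gs}=\delta^2n$, so \eqref{apriori} follows by H\"older's inequality.
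\end{proof}

\section{Dilation of paths}\label{Sdil}

The next lemma says that the cost of reaching a state is almost homogeneous. Constants may now depend on $X_0$.

\begin{lemma}\label{Ldil}
Let $n$ be large, and let $p_n(x)$ be the probability that the urn reaches size at least $n$ and first does so in the state $x$. If $p_n(x)>0$ and $1/2\le\theta\le2$, then there is a state $x'$ with $|x'-\theta x|\le C\sqrt n\log n$ and
\[
\P(X_k=x'\text{ for some }k)\ge p_n(x)^\theta\exp\bigl(-C\sqrt n\log^3n\bigr).
\]
\end{lemma}

\begin{proof}
Put $B=\lceil\sqrt n\log n\rceil$ and $L=C_1\log n$, where $C_1$ is chosen below.

\smallskip\emph{Step 1: removing a slow start.}
Call a path \emph{regular} if its size after $k$ steps is at least $k/L$, for every $k$. Cut the path from $X_0$ to $x$ at the last time $k$ with $k\ge L|X_k|$, or at time 0 if there is no such time. The part after the cut is regular. All its states have size $O(n)$, so its length is $O(Ln)$. By Lemma~\ref{Lgrow},
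\[
\sum_{k\ge L|z|}\P(X_k=z)\le Ce^{-c_0L|z|}\qquad(z\ne0).
\]
A cut at time 0 has weight $1=n^{O(1)}e^{-c_0L|X_0|}$. There are only polynomially many choices for the state at the cut and for the remaining length. Hence there are a reachable state $z$ with $|z|\le Cn$, and a length $s\le CLn$, such that
\begin{equation}\label{cut}
p_n(x)\le n^Ce^{-c_0L|z|}\P_z(\mathcal P).
\end{equation}
Here $\mathcal P$ is a set of regular paths of length $s$ from $z$ to $x$, with all sizes $O(n)$.

\smallskip\emph{Step 2: counting moves in blocks.}
Divide the $s$ steps into consecutive blocks $b=0,1,\dots$ of length $B_b$, where $B_b=B$ except possibly in the last block. There are $O(\sqrt n)$ blocks, and thus at most $B$. Let $m_{b,\nu}$ be the number of moves $\nu$ in block $b$. There are $e^{O(B)}$ possible arrays $(m_{b,\nu})$, and we fix one that contributes most to $\P_z(\mathcal P)$. It determines the state $z_b$ at the start of block $b$.

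Put $y_b=z_b+C_2B\etta$, where $C_2\geq1$ bounds the entries of all $\xi_\nu$. Every state in block $b$ is then at most $y_b$. Define
\[
\pi_{b,\nu}=\frac{r_\nu y_{b,i(\nu)}}{a\cdot y_b}\ge\frac cn,
\qquad
J=\sum_{b,\nu}m_{b,\nu}\log\frac{m_{b,\nu}}{B_b\pi_{b,\nu}}.
\]
In block $b\ge1$ a regular path has size at least $bB/L$. The move $\nu$ therefore has probability at most $\pi_{b,\nu}(1+CL/b)$ there. In block 0 we use the trivial bound $Cn\pi_{0,\nu}$. The product of all these extra factors is $e^{O(B\log^2n)}$. The moves of block $b$ can be ordered in at most $\prod_\nu(B_b/m_{b,\nu})^{m_{b,\nu}}$ ways. Thus \eqref{cut} gives
\begin{equation}\label{upper}
p_n(x)\le\exp\bigl(-c_0L|z|-J+CB\log^2n\bigr).
\end{equation}

\smallskip\emph{Step 3: the dilated paths.}
We build paths from $X_0$ in three stages. All states will have size $O(n)$, so every possible move has probability at least $c/n$.

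First we create a reserve. In every non-empty state some move increases $u_1\cdot X$ by at least $c$, see the proof of Lemma~\ref{Lgrow}. Hence $O(B)$ moves suffice to obtain $qC_3B$ balls, where $C_3$ is a large integer. Divide these balls into $q$ equal groups. By irreducibility, each ball in group $j$ can be turned into a set containing a ball of colour $j$ in fewer than $q$ moves, and by (U1) these moves do not remove other balls. We thus reach a state $x^\circ$ with
\[
C_3B\etta\le x^\circ\le CB\etta,
\]
with probability at least $e^{-CB\log n}$.

Next, $z-X_0$ lies in the cone generated by the $\xi_\nu$. By Carath\'eodory's theorem it is a non-negative combination of linearly independent $\xi_\nu$. Hence $\theta(z-X_0)=\sum_\nu t_\nu\xi_\nu$ with $0\le t_\nu\le C|z|$. Make $\lfloor t_\nu\rfloor$ moves of each kind, spread evenly, so that the path stays within distance $O(1)$ of the segment from $x^\circ$ to $x^\circ+\theta(z-X_0)$. All colours remain present. This stage has probability at least $\exp(-C_4|z|\log n)$, where $C_4$ does not depend on $C_1$. We choose $C_1=2C_4/c_0$, and the probability is then at least $e^{-\theta c_0L|z|}$.

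Finally, for $b=0,1,\dots$, make $m'_{b,\nu}=\lceil\theta m_{b,\nu}\rceil$ moves of each kind, in any order. There are at most $B$ blocks, so the rounding errors add up to $O(B)$. During the new block $b$ the state is therefore $x^\circ+\theta(z_b-X_0)+O(B)$, where the implied constant depends on neither $C_1$ nor $C_3$. If $C_3$ is large enough, the state lies between $\theta y_b$ and $\theta y_b+CB\etta$. Every order is then possible. Since $a\cdot y_b\ge cB(1+b/L)$, the move $\nu$ has probability at least
\[
\pi_{b,\nu}\bigl(1+CL/(b+L)\bigr)^{-1}.
\]
By Stirling's formula, the logarithm of the number of orders of block $b$ is
\[
\theta\sum_\nu m_{b,\nu}\log(B_b/m_{b,\nu})+O(\log n).
\]
Also $\log\pi_{b,\nu}=O(\log n)$. The third stage thus has probability at least $\exp(-\theta J-CB\log^2n)$.

All these paths end in the same state $x'=\theta x+O(B)$. Multiply the three probabilities and compare with \eqref{upper}.
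\end{proof}

\section{The Laplace transform}\label{Slap}

We extend the notation $Q_\zeta$ to $\zeta\in-\bbT$, so that $Q_{-\zeta}=-Q_\zeta$.

\begin{proposition}\label{Plap}
There is a continuous function $\Lambda\ge0$ on $\bbT\cup(-\bbT)$ such that, as $t\to\infty$, uniformly in $\zeta$,
\begin{equation}\label{lap}
\log\E^*\exp\bigl(e^{\gs t}Q_\zeta\bigr)=e^t\Lambda\bigl(\zeta R(-t)\bigr)+O\bigl(t^3e^{t/2}\bigr).
\end{equation}
\end{proposition}

Fix $\zeta\in\pm\bbT$; all estimates below are uniform in $\zeta$. For $N\ge1$ and $w>0$, put
\[
f_N(w,z)=\sum_{\gl\in\cS}\zeta_\gl z_\gl(N/w)^\gl,\qquad
\Phi(x,N)=\log\E_x\bigl[e^{f_N(U)};\Omega\bigr].
\]
By \eqref{hz}, $f_N(U)=N^\gs Q_{\zeta R(\log N)}$. Note also that $f_{\theta N}(\theta w,\theta z)=\theta f_N(w,z)$ for $\theta>0$.

Let $g_i(\eta)=\log\E e^{\eta\cdot U}$ for the process started with one ball of colour $i$. For real $x\ge0$, $x\neq0$, put $g_x=\sum_ix_ig_i$ and $m_x=\nabla g_x$, and define
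\[
H(x,N)=\max_{|\eta|\le\eta_0}\Bigl(f_N\bigl(m_x(\eta)\bigr)-\eta\cdot m_x(\eta)+g_x(\eta)\Bigr).
\]
The first coordinate of $\nabla g_i(\eta)$ is a tilted mean of $W$. It is positive, and thus bounded below for $|\eta|\le\eta_0$. Hence $H$ is well defined, and
\begin{equation}\label{homog}
H(\theta x,\theta N)=\theta H(x,N).
\end{equation}

\begin{lemma}\label{Lbig}
There is a constant $K$ such that, in the region $|x|\ge KN$, the function $H(\cdot,N)$ is Lipschitz uniformly in $N$, and
\[
\Phi(x,N)=H(x,N)+O\bigl(\sqrt{|x|}\bigr)
\]
for every state $x$.
\end{lemma}

\begin{proof}
Let $n=|x|$ and $\delta=(N/n)^\gs\le K^{-\gs}$. Choose $\eps>0$ so small that the convex set
\[
\cR=\{(w,z):w\ge\eps n,\ |(w,z)|\le n/\eps\}
\]
contains the ball of radius $\eps n$ around $m_x(\eta)$ for every $|\eta|\le\eta_0$. On $\cR$ we have $|\nabla f_N|\le C\delta$, which is at most $\eta_0$ if $K$ is large. The expression maximized in $H$ therefore has a bounded gradient in $x$. This proves the Lipschitz property.

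For the lower bound, tilt the law of $U$ by $e^{\eta\cdot U-g_x(\eta)}$. Then $U$ is a sum of $n$ independent vectors with bounded variances, and its mean is $m_x(\eta)$. With probability at least $1/2$ it lies within $C\sqrt n$ of this mean, and thus in $\cR$. Undoing the tilt and maximizing over $\eta$ gives $\Phi\ge H-C\sqrt n$.

For the upper bound, Chernoff's inequality gives $\P_x(U\notin\cR)\le Ce^{-cn}$. By \eqref{apriori}, \eqref{ext} and the Cauchy--Schwarz inequality,
\[
\E_x\bigl[e^{f_N(U)};\Omega,\,U\notin\cR\bigr]\le Ce^{-cn/2+C\delta n},
\qquad e^{\Phi(x,N)}\ge ce^{-C\delta n}.
\]
For large $K$, the set $\cR$ thus carries at least half of $e^\Phi$. Cover $\cR$ by $n^{O(1)}$ unit balls with centres in $\cR$. For one of the centres $y$, and every $|\eta|\le\eta_0$,
\begin{align*}
\Phi(x,N)&\le f_N(y)+\log\P_x(|U-y|\le1)+C\log n\\
&\le f_N(y)+g_x(\eta)-\eta\cdot y+C\log n.
\end{align*}
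Let $\eta$ minimize $g_x(\eta)-\eta\cdot y$ in the ball $|\eta|\le\eta_0$. Then either $y=m_x(\eta)$, or $|\eta|=\eta_0$ and $y-m_x(\eta)$ is a positive multiple of $\eta$. In both cases
\[
\eta\cdot\bigl(y-m_x(\eta)\bigr)=\eta_0|y-m_x(\eta)|\ge f_N(y)-f_N\bigl(m_x(\eta)\bigr).
\]
Consequently $\Phi\le H+C\log n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plap}]
Let $\Psi(N)=\Phi(X_0,N)$, which is finite by Lemma~\ref{Lapriori}. Let $N$ be large and $n=\lceil2KN\rceil$. By \eqref{hz}, $f_N(U)$ does not change if an initial segment of the chain is deleted. The strong Markov property therefore gives
\[
e^{\Psi(N)}=\sum_xp_n(x)e^{\Phi(x,N)}.
\]
The sum has $O(n^q)$ terms; let $x$ give the largest one. For $1/2\le\theta\le2$, take $x'$ from Lemma~\ref{Ldil}. Then $|x'|\ge K\theta N$, and Lemma~\ref{Lbig} and \eqref{homog} yield
\[
\Phi(x',\theta N)=\theta\Phi(x,N)+O(\sqrt N\log N).
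\]
Stopping the chain at its first visit to $x'$, we obtain
\begin{align*}
\Psi(\theta N)&\ge\theta\log p_n(x)+\theta\Phi(x,N)-C\sqrt N\log^3N\\
&\ge\theta\Psi(N)-C\sqrt N\log^3N.
\end{align*}
The same inequality with $\theta N$ and $1/\theta$ in place of $N$ and $\theta$ gives the opposite bound. Hence
\[
\Bigl|\frac{\Psi(\theta N)}{\theta N}-\frac{\Psi(N)}N\Bigr|\le CN^{-1/2}\log^3N,\qquad1\le\theta\le2.
\]
Summing over dyadic scales, we see that $\Psi(N)/N$ converges to a limit $\Lambda(\zeta)$, with error $O(N^{-1/2}\log^3N)$. The limit is continuous because the convergence is uniform in $\zeta$. It is non-negative because $\Psi(N)\ge-CN^\gs$ by Jensen's inequality. To obtain \eqref{lap}, take $N=e^t$ and replace $\zeta$ by $\zeta R(-t)$.
\end{proof}

\section{Oscillations}\label{Sosc}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Write $s=e^{\gs t}$. Since $\gs>1/2$, the error term in \eqref{lap} is $o(s)$. Let $M_+$ and $M_-$ be the maxima of $\Lambda$ on $\bbT$ and $-\bbT$. For every $\zeta\in\bbT$,
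\begin{equation}\label{limsup}
\limsup_{s\to\infty}s^{-1/\gs}\log\E^*e^{\pm sQ_\zeta}=M_\pm .
\end{equation}

Suppose that $M_+=M_-=0$. Then $\log\E^*e^{\pm sQ_\zeta}=o(s)$ by \eqref{lap}, so $Q_\zeta=0$ a.s.\ for every $\zeta\in\bbT$. The numbers $\Im\gl$, $\gl\in\cS$, are distinct, and thus every $\hZ_\gl$ vanishes a.s. This contradicts Lemma~\ref{Llim}. Hence $0<\max(M_+,M_-)<\infty$.

(i) We have $1<1/\gs<2$. By \eqref{limsup}, $Q_\zeta$ is therefore neither constant nor normal. Every subsequence has a further subsequence along which $R(\log n)$ converges to some $\zeta\in\bbT$. By \eqref{expansion} and the convergence of types theorem \cite[Section 9.2]{Gut}, any non-degenerate limit along it, under any normalization, has the type of $Q_\zeta$.

(ii) By \eqref{limsup}, $M_\pm=\alpha^{1/\gs}M_\pm$, and thus $\alpha=1$. Now \eqref{lap} gives
\begin{equation}\label{diff}
e^t\Bigl(\Lambda\bigl(\zeta'R(-t)\bigr)-\Lambda\bigl(\zeta R(-t)\bigr)\Bigr)=\bigl(\beta+o(1)\bigr)e^{\gs t}.
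\end{equation}
Since $\gs<1$, the continuous function $\rho\mapsto\Lambda(\zeta'\rho)-\Lambda(\zeta\rho)$ on $\bbT$ tends to 0 along $\rho=R(-t)$. Every point of $\bbT$ is a limit point of this curve, so the function vanishes identically. The left side of \eqref{diff} is then 0, and $\beta=0$.

(iii) If $Y_n$ has a limit law, then all $Q_\zeta$ have its type, as in (i). By (ii) they have the same distribution. The converse follows from \eqref{expansion} and (i). Finally, the law of $Q_\zeta$ depends continuously on $\zeta$, and $\bbT$ is connected. If this law is not constant, it takes a continuum of values, and these have different types by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcrit}]
In a balanced urn, the total rate after $n$ moves is $a\cdot X_0+n$. The jump times are thus independent of the chain. It follows that $W$ is independent of $\hZ_\gl$, and $W$ has the Gamma distribution with shape $a\cdot X_0$. By \eqref{hz},
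\begin{equation}\label{mom}
\E\bigl(Z_\gl^j\,\overline{Z_\gl}^{\,k}\bigr)=\frac{\Gamma(a\cdot X_0+j\gl+k\bar\gl)}{\Gamma(a\cdot X_0)}\,
\E\bigl(\hZ_\gl^j\,\overline{\hZ_\gl}^{\,k}\bigr).
\end{equation}

(i) If $\E^*\hZ_\gl\ne0$, then $\E^*Q_{R(t)}$ is a non-constant function of $t$, and Theorem~\ref{Tmain}(iii) applies. The two sufficient conditions follow from \eqref{mom}, since $\E Z_\gl=u_\gl\cdot X_0$, and from \eqref{mean}.

(ii) The variables $Q_\zeta$ are $2\Re(e^{\ii\gamma}\hZ_\gl)$, $\gamma\in\mathbb R$. By the Cram\'er--Wold device, they all have the same law if and only if $\hZ_\gl$ is rotation invariant.

(iii) Both $Z_\gl$ and $\hZ_\gl$ have exponential moments. Each of them is thus rotation invariant if and only if its mixed moments with $j\ne k$ vanish. By \eqref{mom}, this holds for both or for neither. It is equivalent to the vanishing of the mixed cumulants of $(Z_\gl,\overline{Z_\gl})$ with $j\ne k$. By the branching property these cumulants are linear functions of $X_0$, and we let $V$ be their common null space. The first of them is $u_\gl\cdot X_0$. The vectors $\Re u_\gl$ and $\Im u_\gl$ are linearly independent, so $V$ has codimension at least 2.
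\end{proof}

\section{An urn that does not oscillate}\label{Sex}

The idea is that averages over the 13th roots of unity and over the whole circle agree for trigonometric polynomials of low degree.

\begin{proof}[Proof of Theorem~\ref{Tex}]
The colours are the elements of $\bbZ_{13}$ and one more colour $*$. All activities are 1. A drawn ball of colour $i$ is removed and replaced by two balls, whose colours are independent with distribution $K(i,\cdot)$. For $j,k\in\bbZ_{13}$ we take
\[
K(*,k)=\frac1{13},\qquad K(j,*)=\frac1{50},\qquad
K(j,k)=\frac{49}{50}\cdot\frac1{13}\,\kappa\Bigl(\frac{2\pi(k-j)}{13}\Bigr),
\]
where
\[
\kappa(x)=\frac1{70}\bigl|1+e^{\ii(x-\pi/13)}\bigr|^8=\frac1{70}\sum_{|l|\le4}\binom8{4+l}e^{\ii l(x-\pi/13)}.
\]
The urn is balanced and irreducible, and the transpose of $A$ is $2K-I$.

Let $E_0$ be the space of functions of the colour that are constant on $\bbZ_{13}$. On this space $K$ has the eigenvalues 1 and $-1/50$. For $0<|l|\le8$, let $E_l$ be spanned by the function $\chi_l$ given by $\chi_l(j)=e^{2\pi\ii lj/13}$ and $\chi_l(*)=0$. For $|l|>8$ let $E_l=\{0\}$. Summing over $\bbZ_{13}$, we find
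\[
K\chi_l=\frac{49}{50}\cdot\frac1{70}\binom8{4+l}e^{\ii l\pi/13}\chi_l\quad(0<|l|\le4),
\qquad K\chi_l=0\quad(5\le|l|\le8).
\]
The second formula holds because these $l$ are not congruent modulo 13 to any integer in $[-4,4]$. Thus $\chi_{\pm1}$ give the eigenvalues $\gl$ and $\bar\gl$ in the theorem, and all other eigenvalues of $A$, except 1, have negative real part. Furthermore, for all integers $l$ and $l'$,
\begin{equation}\label{graded}
KE_l\subseteq E_l,\qquad(KE_l)(KE_{l'})\subseteq E_{l+l'},
\end{equation}
with pointwise products.

Take $u_\gl=\chi_1$. Let $m_{j,k}(i)=\E(Z_\gl^j\overline{Z_\gl}^{\,k})$ for the process started with one ball of colour $i$. Decomposing at the first move, which occurs after an $\operatorname{Exp}(1)$ time, we obtain
\[
(1+j\gl+k\bar\gl)\,m_{j,k}=\sum_{j',k'}\binom j{j'}\binom k{k'}(Km_{j',k'})(Km_{j-j',k-k'}).
\]
We claim that $m_{j,k}\in E_{j-k}$. This is clear for $j+k\le1$. For $j+k\ge2$, the two extreme terms in the sum add up to $2Km_{j,k}$. The other terms lie in $E_{j-k}$, by induction and \eqref{graded}. The operator $(1+j\gl+k\bar\gl)I-2K$ is invertible, since $\Re(1+j\gl+k\bar\gl)>2$. It maps $E_{j-k}$ into itself, and hence so does its inverse. The claim follows.

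In particular, $m_{j,k}(*)=0$ for $j\ne k$. By \eqref{mom}, $\hZ_\gl$ is rotation invariant when the urn starts with one ball of colour $*$. Let $v_\gl$ be the right eigenvector with $\chi_1\cdot v_\gl=1$. The proof of Lemma~\ref{Llim} gives
\[
n^{-\Re\gl}(X_n-nv)-2\Re\bigl(n^{\ii\Im\gl}\hZ_\gl v_\gl\bigr)\to0\qquad\text{a.s.}
\]
The law of the second term does not depend on $n$, and it is not normal by Theorem~\ref{Tmain}(i). If instead the urn starts with one ball of colour $j\in\bbZ_{13}$, then $\chi_1\cdot X_0\ne0$, and Theorem~\ref{Tcrit}(i) applies to every large statistic.
\end{proof}

\section{Random trees}\label{Strees}

\begin{proof}[Proof of Theorem~\ref{Tdepth}]
We use the urns of \cite{J06}, with colours in $\bbZ_m$ and one initial ball of colour 0. For the recursive tree, the balls are the vertices, and a draw of colour $i$ adds a ball of colour $i+1$. For the binary search tree, the balls are the free positions, and a drawn ball of colour $i$ is replaced by two balls of colour $i+1$. Both urns are balanced and irreducible.

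With $\omega=e^{2\pi\ii/m}$, the left eigenvectors are $(\omega^{ki})_{i\in\bbZ_m}$, and the eigenvalues are $\omega^k$ and $2\omega^k-1$, respectively. Up to an additive constant, $X_j^{(m)}$ counts the draws of one colour, so all eigenvalues except 1 are visible. For the stated values of $m$ the statistic is large, and $\cS$ consists of the non-real eigenvalues with $k=\pm1$. No eigenvector vanishes at colour 0. Theorems~\ref{Tmain}(i) and~\ref{Tcrit}(i) apply.
\end{proof}

\begin{remark}
The same argument applies to the usual urns for $m$-ary search trees and B-trees \cite{CP,CGPT}. There a node with $k$ keys has activity $k+1$, and a left eigenvector satisfies $u(k+1)=(1+\gl/(k+1))u(k)$. For $\Re\gl>0$ it therefore has no zero entry, and 1 is the only positive eigenvalue. When such an urn starts with a single node, no large statistic has a limit law.
\end{remark}

For Theorem~\ref{Tprot} we use the following known fact, see \cite{MP,CH,FK05}: for $m\ge27$, the equation
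\begin{equation}\label{char}
\prod_{j=1}^{m-1}(\gl+j)=m!
\end{equation}
has a non-real root with real part greater than $1/2$. The roots in $\Re\gl>0$ are simple, since the logarithmic derivative of the product has positive real part there. They lie on the curve $\prod_j|\gl+j|=m!$, along which $\Re\gl$ decreases from 1 as $|\Im\gl|$ increases from 0. The root $\gs+\ii\tau$ in the theorem is thus the first one on the upper half of this curve, and $\sum_j\arg(\gs+\ii\tau+j)\le2\pi$. On the other hand,
\[
\sum_{j=2}^{27}\arctan\frac3j\ge\int_2^{28}\arctan\frac3x\,dx>7>2\pi .
\]
Hence $1/2<\gs<1$ and $0<\tau\le3$.

\begin{lemma}\label{LF}
Let $m\ge27$, and put $b(x)=x+(1-x)^m$ and
\[
F(\gl)=\int_0^1x^{\gl-1}\bigl(b(x)^m-x^m\bigr)\,dx .
\]
Then $F(\gs+\ii\tau)\ne0$ whenever $1/2\le\gs\le1$ and $|\tau|\le3$.
\end{lemma}

\begin{proof}
Put $y=(1-x)^{m-1}$, so that $b=y+x(1-y)$. Let $M=m(m-1)$ and $D=(m-1)(m-3)$. We claim that
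\begin{equation}\label{approx}
|b^m-x^m-y^m|\le Mx^2e^{-Dx}+m2^{-m},\qquad0\le x\le1 .
\end{equation}
If $x\le1/m$, then $y\ge1/e$, and thus $b\le y(1+2x)\le e^{-(m-3)x}$. Hence
\[
0\le b^m-y^m\le mb^{m-1}x(1-y)\le Mx^2e^{-Dx},
\]
while $x^m\le2^{-m}$. If $1/m\le x\le1/2$, convexity gives $b\le\frac12+2^{-m}$, so $b^m\le2^{1-m}$. If $x\ge1/2$, then $b^m-x^m\le m(1-x)^m\le m2^{-m}$. In the last two cases also $y^m\le e^{-(m-1)}\le m2^{-m}$, and $b^m-x^m\geq0$. This proves \eqref{approx}.

Let $\gl=\gs+\ii\tau$. Since $y^m=(1-x)^M$ and $\Gamma(\gs)\ge1$, integration of \eqref{approx} shows that $F(\gl)$ differs from the beta integral $\mathrm B(\gl,M+1)$ by at most
\[
\Bigl(\frac{2m^2}{(m-1)(m-3)^3}+2m^32^{-m}\Bigr)\Gamma(\gs)M^{-\gs}<0.005\,\Gamma(\gs)M^{-\gs}.
\]
On the other hand, the product formula for $\cosh$ gives
\begin{align*}
|\mathrm B(\gl,M+1)|&=\mathrm B(\gs,M+1)\prod_{k=0}^M\Bigl(1+\frac{\tau^2}{(k+\gs)^2}\Bigr)^{-1/2}\\
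&\ge\frac{\Gamma(\gs)(M+1)^{-\gs}}{\sqrt{\cosh3\pi}}>0.012\,\Gamma(\gs)M^{-\gs}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tprot}]
We use a version of the urn in \cite{HJ}. A subtree with $k$ keys has $k+1$ gaps, and it is a leaf exactly when $1\le k\le m-1$. Represent each node that is not a leaf by a ball. Its colour is the multiset of the numbers of keys in those of its subtrees that have at most $m-1$ keys. Its activity is the number of gaps in these subtrees. A ball whose multiset is empty is discarded.

A new key changes an entry $k<m-1$ to $k+1$, or else it deletes an entry $m-1$ and creates a ball of colour $i_0=\{1,0,\dots,0\}$. The tree with $m$ keys corresponds to one ball of colour $i_0$, and we keep only the colours that can arise from it. Every colour can produce $i_0$, so the urn is irreducible. It is balanced and satisfies (U1). The change in the number of protected nodes is determined by the move, so the centered number is a statistic.

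In continuous time each gap receives a key at rate 1. Started with one ball of colour $i$, the mean $\E\cY(t)$ has Laplace transform $\gl^{-1}\bigl(\ell\cdot(\gl I-A)^{-1}\delta_i\bigr)$, where $\delta_i$ is the unit vector. The visible eigenvalues in $\Re\gl>0$ are thus the poles of these transforms, as $i$ varies.

Let $P_k(\gl)$ be the Laplace transform of the expected number of protected nodes in a tree that starts with $k\le m-1$ keys. Apart from the centering, which only affects the poles at 0 and 1, $\E\cY(t)$ is the sum of a bounded term and one such expectation for each entry $k$ of $i$. It is therefore enough to find the poles of the $P_k$. No node is protected before the root is full, and hence
\[
P_0=\rho_kP_k,\qquad\rho_k(\gl)=\prod_{j=1}^k\frac j{\gl+j}.
\]
A full root has $m$ subtrees that grow independently. After time $t$, with $x=e^{-t}$, each of them is empty with probability $x$ and has at least $m$ keys with probability $(1-x)^m$. The root is then protected with probability $b(x)^m-x^m$. Thus $P_{m-1}=F+mP_0$, and
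\[
P_0=\frac{\rho_{m-1}F}{1-m\rho_{m-1}}.
\]

Every pole in $\Re\gl>0$ is therefore a simple root of \eqref{char}. By Lemma~\ref{LF}, $\gl=\gs+\ii\tau$ is a pole. Hence $\cS=\{\gl,\bar\gl\}$ and $d=0$. For the initial colour $i_0$, the relevant sum is $P_1+(m-1)P_0=(m+\gl)P_0$. It has a pole at $\gs+\ii\tau$, and so $u_\gl\cdot X_0\ne0$. The theorem now follows from \eqref{expansion}, \eqref{mom}, and Theorems~\ref{Tmain}(i) and~\ref{Tcrit}(i).
\end{proof}

\end{document}
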